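\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathcal P}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Cov}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}

\title{The Rate of Convergence in Mean Field Control\\ with Degenerate and Controlled Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the value $V^N$ of an $N$-particle stochastic control problem in $\R^d$ with the value $U$ of its mean field limit. The drift, the volatility and the costs are bounded, and each may depend on both the state and the empirical measure. The drift, the volatility and the running cost may also depend on the control. We assume neither convexity nor ellipticity, and there is no common noise. If the dependence on the measure is Lipschitz in $H^{-s}$ with $s>d/2+2$, or is given by a pairwise kernel with H\"older second derivatives, then $|V^N-U|\le CN^{-1/2}$ in every dimension. The exponent is sharp. For nonconvex diffusion problems, this rate was known under constant nondegenerate noise and dynamics that do not depend on the measure \cite{DDJ}, while the bounds available for degenerate noise deteriorate with $d$. Our proof adapts the local duality method introduced in \cite{LOW} for Gromov--Wasserstein distances. It combines that method with a maximal inequality for adaptively controlled particles, and uses no regularity of the value function.
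\end{abstract}

\section{Introduction}\label{sec:intro}

Consider $N$ particles in $\R^d$ with empirical measure $m^N_t=\frac1N\sum_i\delta_{X^i_t}$ and dynamics
\begin{equation}\label{eq:N}
 dX^i_t=b(t,X^i_t,m^N_t,\alpha^i_t)\,dt+\sigma(t,X^i_t,m^N_t,\alpha^i_t)\,dW^i_t,\qquad X^i_0=\xi_i .
\end{equation}
A planner who observes the whole system chooses the controls $\alpha^i$ to minimize
\begin{equation}\label{eq:JN}
 J^N(\alpha)=\E\Bigl[\frac1N\sum_{i=1}^N\Bigl(\int_0^T\ell(t,X^i_t,m^N_t,\alpha^i_t)\,dt+G(X^i_T,m^N_T)\Bigr)+\Psi(m^N_T)\Bigr].
\end{equation}
We write $V^N$ for the infimum. The \emph{mean field control problem} has a single particle, which interacts with its own law $m_t$:
\begin{equation}\label{eq:MF}
\begin{gathered}
 dX_t=b(t,X_t,m_t,\alpha_t)\,dt+\sigma(t,X_t,m_t,\alpha_t)\,dW_t,\qquad X_0=\xi,\\
 J(\alpha)=\E\Bigl[\int_0^T\ell(t,X_t,m_t,\alpha_t)\,dt+G(X_T,m_T)\Bigr]+\Psi(m_T),\qquad U=\inf_\alpha J(\alpha).
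\end{gathered}
\end{equation}
Lacker \cite{Lacker} proved by compactness that $V^N\to U$ in great generality; see also \cite{DPT}. The quantitative \emph{convergence problem} asks for the order of $|V^N-U|$.

If $U$ is a smooth function of the initial time and law, the error is $O(1/N)$ \cite{GPW}; a local version is proved in \cite{CJMS}. Without convexity, however, $U$ need not be differentiable, even for smooth data. On a finite state space the error is $O(N^{-1/2})$ \cite{Cecchin}. For nonconvex diffusion problems, the first algebraic rate is due to Cardaliaguet, Daudin, Jackson and Souganidis \cite{CDJS}. Daudin, Delarue and Jackson \cite{DDJ} then obtained $O(N^{-1/2})$ on the torus, for costs that are Lipschitz and semiconcave in $H^{-s}$ with $s>d/2+2$. In their model the noise is constant and nondegenerate and the dynamics do not involve the measure. Their proof uses parabolic smoothing to control $U$ in $H^{-s}$.

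This smoothing is lost when the noise degenerates, and the known exponents then depend on $d$. Cecchin, Daudin, Jackson and Martini \cite{CDJM} obtain $N^{-1/(d+7)}$ for constant degenerate noise and $N^{-1/(3d+19)}$ for nonconstant degenerate noise. Bayraktar, Ekren and Zhang \cite{BEZ} obtain a dimension-dependent rate for a class of second-order equations on Wasserstein space. For additive noise and costs that are only $W_1$-Lipschitz, Munoz \cite{Munoz} recently identified the optimal rates, equal to $N^{-1/d}$ for $d\ge3$. These three works allow common noise, and the results of \cite{CDJM,Munoz} apply to rougher interactions than ours. To our knowledge, it has remained open whether smooth interactions give a dimension-independent exponent for the general system~\eqref{eq:N}.

We show that they do, and that the exponent is $1/2$. The volatility may vanish, may be controlled, and may depend on the measure. The main idea comes from Leung, Okada and Wong \cite{LOW}, who bound the sampling error of a nonconvex transport problem by applying duality to its linearizations along a line segment. Here the linearizations are control problems for one particle, and dynamic programming takes the place of Kantorovich duality.

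\subsection{Setting and main results}\label{sec:setting}

Controls take values in a Polish space $\mathsf A$. We fix a filtered probability space satisfying the usual conditions. It carries independent $d'$-dimensional Brownian motions $W^i$, and independent variables $\xi_1,\dots,\xi_N,\vartheta_1,\dots,\vartheta_N$ that are measurable at time $0$. Each $\vartheta_i$ is uniform on $[0,1]$, and $\xi_i$ has an arbitrary law $\mu_i$. Thus deterministic and i.i.d.\ initial positions are both covered.

The infimum $V^N$ is over all progressively measurable controls. A control is \emph{decentralized} if each $\alpha^i$ is a progressively measurable function of $(\xi_i,\vartheta_i,W^i)$. In~\eqref{eq:MF}, $\xi$ has law $m_0:=\frac1N\sum_i\mu_i$, and $\alpha$ is a progressively measurable function of $(\xi,\vartheta,W)$, where $\vartheta$ is an independent uniform variable.

We write $\Cov(\eps,S,\|\cdot\|)$ for the least number of closed $\eps$-balls, with arbitrary centers, that cover $S$. For a class $\G$ of functions, let $\|m\|_\G:=\sup_{g\in\G}|\int g\,dm|$. Let $\|g\|_{C^2}:=\max_{|j|\le2}\|\partial^jg\|_\infty$.

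\medskip\noindent\emph{Smooth interactions.}
Call a convex, symmetric subset $\G$ of the unit ball of $C^2(\R^d)$ \emph{regular} if there are $A,D\ge1$ and $\kappa\in(0,2)$ such that, for $0<\eps\le1$,
\begin{equation}\label{eq:regular}
 \log\Cov(\eps,\G,\|\cdot\|_{C^2})\le A\eps^{-\kappa},\qquad \Cov(\eps,\R^d,\varrho)\le(A/\eps)^D .
\end{equation}
Here $\varrho(x,x'):=\sup_{g\in\G}\max_{|j|\le2}|\partial^jg(x)-\partial^jg(x')|$. Our standing assumption is the following.
\begin{enumerate}[label=\textup{(A)}]
\item The functions $b,\sigma,\ell,G$ are Borel, bounded by $L$, and continuous in the control. For some regular class $\G$, they are $L$-Lipschitz in $(x,m)$ with respect to $|x-x'|+\|m-m'\|_\G$.
\end{enumerate}
Since $\|\cdot\|_\G\le\sqrt d\,W_1$, equations \eqref{eq:N} and \eqref{eq:MF} have unique strong solutions. Appendix~\ref{app:examples} checks that each of the following forms of dependence on $m$ is allowed.
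\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Lipschitz dependence in $H^{-s}(\T^d)$, where $s>d/2+2$.
\item Lipschitz dependence on $\int k(x,y)\,m(dy)$, where the vector-valued kernel $k$ is periodic, is Lipschitz in $x$, and has H\"older continuous derivatives $\partial_y^jk$ for $|j|\le2$.
\item Lipschitz dependence on finitely many moments $\int\varphi_l\,dm$, where $\|\varphi_l\|_{C^2}<\infty$.
\end{enumerate}

\begin{theorem}[Smooth interactions]\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Assume \textup{(A)} and $\Psi=0$. For all $N\ge1$ and all initial laws $\mu_1,\dots,\mu_N$,
\begin{equation}\label{eq:main}
 |V^N-U|\le CN^{-1/2},
\end{equation}
where $C$ depends only on $d,d',T,L,A,D,\kappa$. Moreover, some decentralized control has cost at most $V^N+CN^{-1/2}$.
\item There are $C^\infty$ data satisfying \textup{(A)}, with $d=2$ and $\Psi=0$, and a constant $c>0$ such that $U-V^N\ge cN^{-1/2}$ for all $N$. For these data, every decentralized control has cost at least $V^N+cN^{-1/2}-N^{-1}$.
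\end{enumerate}
\end{theorem}

Case (i) has the same Sobolev threshold as \cite{DDJ}, but needs neither semiconcavity nor any structure of the noise. We do assume bounded coefficients, whereas \cite{DDJ} allows unbounded controls. In case (ii), the number of derivatives required does not grow with $d$.

\medskip\noindent\emph{Rough terminal costs.}
The additional terminal cost $\Psi$ may be much less regular. For $\gamma>0$, put
\[
 \psi_\gamma(N)=\begin{cases}N^{-1/2},&\gamma<2,\\ N^{-1/2}\log(N+1),&\gamma=2,\\ N^{-1/\gamma},&\gamma>2.\end{cases}
\]

\begin{theorem}[Rough terminal costs]\label{thm:rough}
Assume \textup{(A)}. Let $\HH$ be a convex, symmetric class of $L$-Lipschitz functions bounded by $L$, with $\log\Cov(\eps,\HH,\|\cdot\|_\infty)\le A\eps^{-\gamma}$ for $0<\eps\le1$. If $|\Psi(m)-\Psi(m')|\le\|m-m'\|_\HH$ for all $m,m'$, then
\begin{equation}\label{eq:rough}
 |V^N-U|\le C\psi_\gamma(N),
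\end{equation}
and some decentralized control has cost at most $V^N+C\psi_\gamma(N)$. The constant depends only on $d,d',T,L,A,D,\kappa,\gamma$.
\end{theorem}

Theorem~\ref{thm:main}(a) is the case $\HH=\{0\}$. A $W_1$-Lipschitz terminal cost on $\T^d$ corresponds to $\gamma=d$. For $d\ge3$ we then get the optimal rate $N^{-1/d}$, with any volatility allowed by (A). Neither theorem covers common noise; see Remark~\ref{rem:common}.

\subsection{Proof overview}\label{sec:overview}

The bound $V^N\le U+C\psi_\gamma(N)$ follows from the classical coupling with independent copies \cite{Sznitman}. The difficulty is the reverse bound. The planner can make each control depend on the noise of all the particles, so the particles need not be close to independent. We must show that this freedom is worth little.

\subsubsection*{Step 1: reduction to empirical processes via local duality}

We first remove the interaction from the dynamics. Each particle is allowed to choose the measure argument $q_t$ of its coefficients as an extra control, and pays a penalty if $q_t$ differs from the law of the population. A large enough penalty makes this choice useless (Lemma~\ref{lem:penalty}). After discretizing the controls, $U$ is bounded by the minimum of a nonconvex functional $\Phi$ over the convex set $\K$ of laws that one particle can generate. The cost of the particle system is close to $\E\Phi(\hat\nu)$, where $\hat\nu$ is the empirical law of the $N$ histories.

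We then replace $\hat\nu$ by an element of $\K$, a small fraction of the mass at a time. Each new fraction responds optimally to the current linearization of $\Phi$. As in \cite[Proposition~2.1]{LOW}, the quadratic remainders vanish when the steps shrink, and we obtain
\begin{equation}\label{eq:overview}
 \inf_\K\Phi-\Phi(\hat\nu)\le\sup_{f\in\F}\Bigl[\inf_{\mu\in\K}\int f\,d\mu-\int f\,d\hat\nu\Bigr],
\end{equation}
where $\F$ is the class of linearized costs. The size of the remainders never enters, which is why Lipschitz data suffice. Bei and Wu \cite{BW} use a related comparison for sampled optimization problems, and Munoz \cite{Munoz} also builds mean field competitors from realizations of the particle system.

\subsubsection*{Step 2: a maximal inequality for controlled particles}

For fixed $f$, dynamic programming writes $N$ times the bracket in~\eqref{eq:overview} as $-M^f-R^f$. Here $M^f$ is a martingale, and $R^f\ge0$ is the total regret of the actions taken. Chaining $M^f$ directly is difficult, because two uniformly close value functions can have very different gradients.

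The regret resolves this. If $\|f-f'\|_\infty\le\delta$, then $M^f-M^{f'}$ behaves as if its variance were of order $N\delta^2+\delta(R^f+R^{f'})$ (Lemma~\ref{lem:increment}). The second term is absorbed by the negative term $-R^f$ during the chaining. We recover the entropy bound for independent samples, with a constant that does not depend on the number of time steps (Proposition~\ref{prop:max}). Absorbing a variance into a negative term is the idea behind offset complexities \cite{LRS}. Summing the variances of a value function by telescoping is familiar from reinforcement learning \cite{AMK}.

\subsubsection*{Step 3: controlling the linearized costs}

It remains to show that the part of $\F$ not coming from $\Psi$ has entropy exponent below $2$. Brownian paths are too rough in time for this, so the penalty is defined using only the drift part of $g(X_t)$. The resulting paths have bounded variation. A dyadic decomposition in time then costs nothing in the exponent (Lemma~\ref{lem:paths}). In space we use, as \cite{LOW} does, that the convex hull of a polynomially parametrized family has entropy exponent below $2$.

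\subsubsection*{Step 4: lower bound}

In the example, one coordinate of each particle is an uncontrolled Brownian motion. The planner observes the fluctuation of its empirical law and uses a second coordinate to bet on the sign. This gains order $N^{-1/2}$.

\subsection{Organization}
Section~\ref{sec:reduction} carries out Step~1. Section~\ref{sec:upper} contains Steps~2 and~3 and proves Theorem~\ref{thm:rough}. Section~\ref{sec:lower} proves Theorem~\ref{thm:main}(b). Appendix~\ref{app} contains two estimates for stochastic equations, the convex hull bound, and the examples. Unless stated otherwise, constants $C$ depend only on the parameters listed in Theorem~\ref{thm:rough}.

\section{Reduction to empirical processes}\label{sec:reduction}

\subsection{Local duality}

The following is a one-sided version of \cite[Proposition~2.1]{LOW}. Its proof can also be read as a run of the Frank--Wolfe method \cite{FW}.

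\begin{proposition}\label{prop:duality}
Let $\Omega$ be a measurable space, $\K\subseteq\PP(\Omega)$ a nonempty convex set, and $\F$ a class of bounded measurable functions. Let $\Phi:\PP(\Omega)\to\R$. Suppose there is $C_\Phi<\infty$ such that every $\nu\in\PP(\Omega)$ admits $f_\nu\in\F$ with
\begin{equation}\label{eq:expand}
 \Phi(\nu')\le\Phi(\nu)+\int f_\nu\,d(\nu'-\nu)+C_\Phi\|\nu'-\nu\|_\TV^2\qquad\text{for all }\nu'\in\PP(\Omega).
\end{equation}
Then \eqref{eq:overview} holds for every $\hat\nu\in\PP(\Omega)$.
\end{proposition}

\begin{proof}
Let $B$ be the right side of~\eqref{eq:overview}, and fix an integer $p\ge1$. Put $\nu_0=\hat\nu$. For $k<p$, choose $\pi_k\in\K$ with $\int f_{\nu_k}\,d(\pi_k-\hat\nu)\le B+1/p$, and set $\nu_{k+1}=\nu_k+(\pi_k-\hat\nu)/p$. Then
\[
 \nu_k=\Bigl(1-\frac kp\Bigr)\hat\nu+\frac1p\sum_{j<k}\pi_j
\]
is a probability measure, and $\nu_p\in\K$. By~\eqref{eq:expand}, $\Phi(\nu_{k+1})-\Phi(\nu_k)\le B/p+(1+4C_\Phi)/p^2$. Sum over $k$ and let $p\to\infty$.
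\end{proof}

\subsection{Histories and an exact penalty}\label{sec:histories}

Fix $n\ge1$, the grid $t_k=kT/n$, and a finite set $\mathbb A\subseteq\mathsf A\times\PP(\R^d)$. No constant $C$ will depend on these choices. A \emph{history} is a sequence
\[
 \omega=(x,a_1,w_1,\dots,a_n,w_n).
\]
Its \emph{actions} are the $a_k\in\mathbb A$. Its \emph{noises} are $x\in\R^d$ and the paths $w_k\in C([0,T/n];\R^{d'})$. Let $\Omega$ be the space of histories. Put $(\alpha_t,q_t)(\omega)=a_k$ on $[t_{k-1},t_k)$, and $(\alpha_T,q_T)(\omega)=a_n$.

For a fixed action, the equation
\begin{equation}\label{eq:free}
 dX_t=b(t,X_t,q_t,\alpha_t)\,dt+\sigma(t,X_t,q_t,\alpha_t)\,dW_t
\end{equation}
has Lipschitz coefficients. Its solution on a grid interval is therefore a Borel function of the initial point and the Brownian increment, and the function can be chosen independently of the initial law \cite[Theorem~21.14]{Kallenberg}. Concatenating these functions defines a continuous path $X(\omega)$ for every history. It solves~\eqref{eq:free} almost surely whenever the actions are adapted and the $w_k$ are the increments of $W$. For $\nu\in\PP(\Omega)$, let $\nu_t$ be the law of $X_t$ under $\nu$.

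A \emph{strategy} chooses each action as a Borel function of the preceding part of the history. With $x\sim m_0$ and independent Brownian increments, it generates a law on $\Omega$. Let $\K$ be the convex hull of these laws.

Let $\mathcal L_t^\omega g=b\cdot\nabla g+\frac12\operatorname{tr}(\sigma\sigma^\top\nabla^2g)$, evaluated at $(t,X_t,q_t,\alpha_t)(\omega)$. Define
\begin{gather*}
 c(\omega)=\int_0^T\ell(t,X_t,q_t,\alpha_t)\,dt+G(X_T,q_T),\\
 Z_t(g;\omega)=g(x)+\int_0^t\mathcal L^\omega_rg\,dr,\qquad z_t(g;\nu)=\int Z_t(g;\omega)\,d\nu(\omega).
\end{gather*}
Note that $|\mathcal L^\omega_rg|\le C\|g\|_{C^2}$ for \emph{every} $\omega$. We view $z(\nu)$ and $q(\omega)$ as bounded functions of $(t,g)\in[0,T]\times\G$, with $q_t(g)=\int g\,dq_t$. The sup norm on such functions is denoted by $\|\cdot\|_*$. For a constant $\Lambda$, set
\[
 \Phi_0(\nu)=\int\bigl[c(\omega)+\Lambda\|q(\omega)-z(\nu)\|_*\bigr]\,d\nu(\omega)+\Psi(\nu_T).
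\]

\begin{lemma}[Exact penalty]\label{lem:penalty}
There is $\Lambda$, depending only on $d,d',T,L$, such that $U\le\inf_\K\Phi_0$.
\end{lemma}

\begin{proof}
Let $\nu\in\K$. Using $\vartheta$ to select a strategy, we realize $\nu$ by a pair $(\alpha,q)$ that is a progressively measurable function of $(\xi,\vartheta,W)$. Let $X$ solve~\eqref{eq:free}. It\^o's formula gives $z_t(g;\nu)=\int g\,d\nu_t$. So, with $\eta_t=\|q_t-\nu_t\|_\G$, the penalty term equals $\Lambda e$, where $e=\E\sup_t\eta_t$.

Let $Y$ solve~\eqref{eq:MF} with the same control $\alpha$, and let $m_t$ be its law. Then
\[
 \|q_t-m_t\|_\G\le\eta_t+\sqrt d\,\E|X_t-Y_t|,
\]
and Lemma~\ref{lem:stab} with $N=1$ gives $\E\sup_t|X_t-Y_t|\le Ce$. The Lipschitz bounds on $\ell$, $G$ and the functions in $\HH$ now give
\[
 U\le J(\alpha)\le\int c\,d\nu+\Psi(\nu_T)+Ce,
\]
with $C$ depending only on $d,d',T,L$. Take $\Lambda=C$.
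\end{proof}

\subsection{The linearized costs}

We fix this $\Lambda$. For a finitely supported probability measure $\lambda$ on $[0,T]\times\G$, put
\[
 H_\lambda(\omega)=\int Z_t(g;\omega)\,d\lambda(t,g).
\]

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $\theta\in(0,1)$. There are a functional $\Phi$ with $|\Phi-\Phi_0|\le C\theta$ and a function $\rho$, which is $1$-Lipschitz for $\|\cdot\|_*$ and satisfies $|\rho(0)|\le1$, such that~\eqref{eq:expand} holds for the class
\begin{equation}\label{eq:F}
 \F=\bigl\{c+\Lambda\rho(q-z(\nu))-\Lambda H_\lambda+h(X_T):\ \nu\in\PP(\Omega),\ \lambda\text{ as above},\ h\in\HH\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
The functions $y=q(\omega)-z(\nu)$ are odd in $g$ and uniformly Lipschitz in $g$ for $\|\cdot\|_{C^2}$. They are also uniformly Lipschitz in $t$ on each $[t_{k-1},t_k)$. Since $\G$ is symmetric and totally bounded, there is a finite set $S\subseteq[0,T]\times\G$ with $\|y\|_*\le\max_Sy+\theta$ for all such $y$. Let
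\[
 \rho(y)=\beta^{-1}\log\sum_{(t,g)\in S}e^{\beta y_t(g)},\qquad \beta=\theta^{-1}\log(1+|S|).
\]
Then $|\rho(y)-\|y\|_*|\le\theta$ for these $y$. The gradient of $\rho$ is a probability vector on $S$, and its second derivatives are bounded.

In the same way, a finite subset of $\HH$ gives a smooth function $\rho'$ that is within $\theta$ of $\|\cdot\|_\HH$ on differences of probability measures. Its gradient belongs to $\HH$ by convexity. Since $\HH$ is totally bounded in the sup norm, $\PP(\R^d)$ has a finite $\theta$-net $(m_j)$ for $\|\cdot\|_\HH$. The function
\[
 \Psi_\theta(m)=\min_j\bigl[\Psi(m_j)+\rho'(m-m_j)\bigr]
\]
is within $3\theta$ of $\Psi$. Define
\[
 \Phi(\nu)=\int\bigl[c+\Lambda\rho(q-z(\nu))\bigr]\,d\nu+\Psi_\theta(\nu_T).
\]

Fix $\nu$. Since $\|z(\nu')-z(\nu)\|_*\le C\|\nu'-\nu\|_\TV$, Taylor's formula gives
\[
 \int\rho(q-z(\nu'))\,d\nu'-\int\rho(q-z(\nu))\,d\nu
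 =\int\bigl[\rho(q-z(\nu))-H_\lambda\bigr]\,d(\nu'-\nu)+O(\|\nu'-\nu\|_\TV^2),
\]
where $\lambda=\int\nabla\rho(q(\omega)-z(\nu))\,d\nu(\omega)$. For the terminal cost, take $j$ attaining the minimum in $\Psi_\theta(\nu_T)$, and let $h=\nabla\rho'(\nu_T-m_j)\in\HH$. Then
\[
 \Psi_\theta(\nu'_T)-\Psi_\theta(\nu_T)\le\int h(X_T)\,d(\nu'-\nu)+O(\|\nu'-\nu\|^2_\TV).
\]
Both remainders are uniform in $\nu$ and $\nu'$, which proves~\eqref{eq:expand}.
\end{proof}

Combining Proposition~\ref{prop:duality} with the two lemmas, we find that every $\hat\nu\in\PP(\Omega)$ satisfies
\begin{equation}\label{eq:reduced}
 U\le\Phi_0(\hat\nu)+C\theta+\sup_{f\in\F}\Bigl[\inf_{\mu\in\K}\int f\,d\mu-\int f\,d\hat\nu\Bigr].
\end{equation}

\section{Proof of the upper bound}\label{sec:upper}

\subsection{A maximal inequality for controlled particles}\label{sec:max}

For a bounded Borel function $f$ on $\Omega$, define the value $V_f$ on nonempty initial segments of histories by backward induction.
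\begin{itemize}[nosep]
\item On complete histories, $V_f=f$.
\item Just before a noise, $V_f$ is the average of its next value over that noise.
\item Just before an action, $V_f$ is the minimum of its next value over $\mathbb A$.
\end{itemize}
Let $v^i_f=\int V_f(x)\,\mu_i(dx)$. Since $\mathbb A$ is finite, all these functions are Borel and the minima are attained by a strategy. Hence
\begin{equation}\label{eq:DP}
 \inf_{\mu\in\K}\int f\,d\mu=\frac1N\sum_{i=1}^Nv^i_f,\qquad |V_f-V_{f'}|\le\|f-f'\|_\infty .
\end{equation}

A \emph{controlled system} is a random vector of histories $(\omega^1,\dots,\omega^N)$ with the following property. At each noise stage, the $N$ noises are independent, have their prescribed laws, and are jointly independent of all earlier noises and actions of all the particles. The prescribed law of the first noise of $\omega^i$ is $\mu_i$. Nothing else is assumed about the actions.

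\begin{proposition}[Maximal inequality]\label{prop:max}
Let $\F$ be a class of Borel functions on $\Omega$, bounded by $B$, such that $\log\Cov(\eps,\F,\|\cdot\|_\infty)\le B\eps^{-\gamma}$ for $0<\eps\le1$. For every controlled system,
\[
 \Bigl(\E\Bigl[\sup_{f\in\F}\frac1N\sum_{i=1}^N\bigl(v^i_f-f(\omega^i)\bigr)\Bigr]_+^2\Bigr)^{1/2}\le C\psi_\gamma(N),
\]
where $C$ depends only on $B$ and $\gamma$.
\end{proposition}

The case $n=0$, with a single noise and no action, is the usual bound for independent variables.

For the proof, follow $V_f$ along the history $\omega^i$, starting at $v^i_f$ and ending at $f(\omega^i)$. Let $M^f$ be the sum, over all particles, of the increments at noise stages. Let $R^f$ be the sum of the increments at action stages. Each increment at an action stage is nonnegative, and
\begin{equation}\label{eq:MR}
 \sum_{i=1}^N\bigl(f(\omega^i)-v^i_f\bigr)=M^f+R^f .
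\end{equation}

\begin{lemma}[Increments]\label{lem:increment}
Let $\|f-f'\|_\infty\le\delta$, where $\delta>0$. Let $0<\eps\le1/5$ and $x>0$. With probability at least $1-2e^{-x}$,
\[
 |M^f-M^{f'}|\le\frac\delta\eps\,(x+N\eps^2)+2\eps\,(R^f+R^{f'}).
\]
\end{lemma}

\begin{proof}
Let $u^i_s$ be the value of $(\eps/\delta)(V_f-V_{f'})$ along $\omega^i$ after stage $s$. By~\eqref{eq:DP}, $|u^i_s|\le\eps$. The function $\phi(u)=e^{u-u^2}$ is concave on $[-1/5,1/5]$, because $\phi''=((1-2u)^2-2)\phi$.

At a noise stage $s$, conditionally on the past, the variables $u^i_s$ are independent and have means $u^i_{s-1}$. By Jensen's inequality, $\prod_i\phi(u^i_s)/\phi(u^i_{s-1})$ has conditional expectation at most $1$. Multiplying over the noise stages gives
\begin{equation}\label{eq:super}
 \E\exp\Bigl(\frac\eps\delta(M^f-M^{f'})-Q\Bigr)\le1,\qquad Q:=\sum_i\sum_{s\text{ noise}}\bigl[(u^i_s)^2-(u^i_{s-1})^2\bigr].
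\end{equation}

The sum of $(u^i_s)^2-(u^i_{s-1})^2$ over \emph{all} stages is at most $\eps^2$. At an action stage,
\[
 |(u^i_s)^2-(u^i_{s-1})^2|\le2\eps|u^i_s-u^i_{s-1}|.
\]
There, $|u^i_s-u^i_{s-1}|$ is at most $\eps/\delta$ times the sum of the two nonnegative increments of $V_f$ and $V_{f'}$. Therefore
\[
 Q\le N\eps^2+\frac{2\eps^2}\delta(R^f+R^{f'}).
\]
Insert this in~\eqref{eq:super} and apply Markov's inequality. Then exchange $f$ and $f'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
We chain along nets of doubly exponential size, as in \cite{Talagrand}. The supremum is at most $2B$, so we may assume $N\ge2048$. Let $K$ be the largest integer with $2^K\le N/1024$, and put $\eps_k=(2^k/N)^{1/2}$. Then $\eps_k\le1/32$ for $k\le K$, and $\sum_{k\le K}\eps_k\le1/8$.

Let $\delta_k=C_02^{-k/\gamma}$. If $C_0=C_0(B,\gamma)$ is large enough, there are sets $\F_k$ of at most $2^{2^k}$ bounded Borel functions, with $\F_0=\{0\}$, such that each $f\in\F$ is within $\delta_k$ of some $f_k\in\F_k$. In particular, $\|f_k-f_{k-1}\|_\infty\le2\delta_{k-1}$.

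Fix $y\ge4$. Apply Lemma~\ref{lem:increment} to every pair $(f_k,f_{k-1})$ that occurs, with $\delta=2\delta_{k-1}$, $\eps=\eps_k$ and $x=2^ky$. The total failure probability is at most
\[
 \sum_{k\ge1}2\cdot2^{2^{k+1}}e^{-2^ky}\le3e^{-y}.
\]
Outside this event, for all $f\in\F$ and $1\le k\le K$,
\begin{equation}\label{eq:link}
 |M^{f_k}-M^{f_{k-1}}|\le2(y+1)\sqrt N\,2^{k/2}\delta_{k-1}+2\eps_k(R^{f_k}+R^{f_{k-1}}).
\end{equation}

Fix $f$, and write
\[
 \Gamma=\sum_{k=1}^K|M^{f_k}-M^{f_{k-1}}|,\qquad R=R^{f_K},\qquad \Sigma=\sqrt N\sum_{k=1}^K2^{k/2}\delta_{k-1}.
\]
For $k\le K$ we have $\|f_k-f_K\|_\infty\le2\delta_k$. By \eqref{eq:DP} and~\eqref{eq:MR}, the sums $M^{f_k}+R^{f_k}$ and $M^{f_K}+R^{f_K}$ differ by at most $4N\delta_k$. Hence
\[
 R^{f_k}\le R+\Gamma+4N\delta_k .
\]
Substitute this in~\eqref{eq:link} and sum over $k$, using $N\eps_k=\sqrt N\,2^{k/2}$. We obtain
\[
 \Gamma\le(2y+18)\Sigma+4\Bigl(\sum_{k=1}^K\eps_k\Bigr)(R+\Gamma)\le(2y+18)\Sigma+\tfrac12(R+\Gamma),
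\]
that is, $\Gamma-R\le(4y+36)\Sigma$.

Since $M^{f_0}=0$, we have $-M^{f_K}\le\Gamma$. It follows that
\[
 \sum_i\bigl(v^i_f-f(\omega^i)\bigr)\le-M^{f_K}-R+2N\delta_K\le(4y+36)\Sigma+2N\delta_K .
\]
Both $\Sigma/N$ and $\delta_K$ are at most $C\psi_\gamma(N)$. Integrating the tail bound in $y$ finishes the proof.
\end{proof}

\subsection{Entropy of the linearized costs}\label{sec:entropy}

We first pass from a set of vectors to paths whose increments lie in multiples of that set.

\begin{lemma}[Paths of bounded variation]\label{lem:paths}
Let $\mathcal B$ be a convex subset of a normed space that contains $0$ and is bounded by $B$. Suppose $\log\Cov(\eps,\mathcal B,\|\cdot\|)\le B\eps^{-\zeta}$ for all $\eps>0$, where $\zeta\in(1,2)$. For a probability measure $w$ on $[0,T]$, let $\mathcal Y_w$ be the set of paths with
\[
 y_0\in\mathcal B,\qquad y_{t'}-y_t\in w([t,t'))\,\mathcal B\quad\text{for }t<t'.
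\]
For $0<\eps\le1$, each of the following sets has $\eps$-entropy at most $C\eps^{-\zeta}$, with $C=C(B,\zeta,T)$:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $\mathcal Y_w$ in the norm $\sup_t\|y_t\|$, when $w$ is the uniform measure;
\item $\bigcup_w\mathcal Y_w$ in the norm $\|y_0\|+\int_0^T\|y_t\|\,dt$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $T=1$, and let $J\ge0$ satisfy $2^{-J}\le\eps<2^{1-J}$. For $t<1$, let $I_j(t)$ be the half-open dyadic interval of length $2^{-j}$ containing $t$, and let $t(j)$ be its left endpoint. Then
\[
 y_t=y_0+\sum_{j=1}^J\bigl(y_{t(j)}-y_{t(j-1)}\bigr)+\bigl(y_t-y_{t(J)}\bigr).
\]
The $j$th summand is either zero or the increment over a dyadic interval of length $2^{-j}$ inside $I_{j-1}(t)$. The last term has norm at most $Bw(I_J(t))$.

Approximate $y_0$ to within $\eps$. For a dyadic interval $I$ of length $2^{-j}$, put $n_I=\lceil2^jw(I)\rceil$. The increment over $I$ lies in $n_I2^{-j}\mathcal B$. Approximate it by $n_I2^{-j}$ times a point of an $\eta_j$-net of $\mathcal B$, where
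\[
 \eta_j=\eps\,2^{j(1-\chi)},\qquad \chi=\frac{\zeta-1}{2\zeta}.
\]
The error is at most $\eta_j(w(I)+2^{-j})$.

At level $j$ we have $\sum_In_I\le2^{j+1}$, so there are at most $2^{3\cdot2^j}$ choices of the integers $n_I$. The logarithm of the total number of choices is thus at most
\[
 B\eps^{-\zeta}+\sum_{j=1}^J\bigl(3\cdot2^j+B2^j\eta_j^{-\zeta}\bigr)
 \le B\eps^{-\zeta}+\frac{12}\eps+B\eps^{-\zeta}\sum_{j\ge1}2^{-j(\zeta-1)/2}\le C\eps^{-\zeta}.
\]

The resulting step function has error at most $\eps$ at time $0$. At time $t$ its error is at most
\[
 \eps+\sum_{j=1}^J\eta_j\bigl(w(I_{j-1}(t))+2^{-j}\bigr)+Bw(I_J(t)).
\]
In case (a), $w(I_j(t))=2^{-j}$ for each $t$, and $t=1$ follows by continuity. In case (b), $\int_0^1w(I_j(t))\,dt\le2^{-j}$. In both cases the total error is at most $C\eps$, because $\sum_j\eta_j2^{-j}\le C\eps$. Rescaling $\eps$ gives the claim.
\end{proof}

\begin{lemma}[Entropy of $\F$]\label{lem:entF}
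There is $\zeta\in(1,2)$, depending only on $\kappa$ and $D$, such that the class~\eqref{eq:F} is bounded by $C$ and
\[
 \log\Cov(\eps,\F,\|\cdot\|_\infty)\le C\bigl(\eps^{-\zeta}+\eps^{-\gamma}\bigr),\qquad 0<\eps\le1 .
\]
The constants do not depend on $n$, $\mathbb A$ or $\theta$.
\end{lemma}

\begin{proof}
Boundedness is clear. The function $c$ is fixed, and the terms $h(X_T)$ have entropy at most $A\eps^{-\gamma}$. Two terms remain.

\medskip\noindent\emph{The term $\rho(q-z(\nu))$.}
Let $\mathcal B\subseteq\ell^\infty(\G)$ be the closed symmetric convex hull of the functionals $g\mapsto\partial^jg(x)$, where $x\in\R^d$ and $|j|\le2$. By~\eqref{eq:regular}, Lemma~\ref{lem:hull} applies with rows indexed by $(x,j)$ and columns indexed by $g$. So $\mathcal B$ has entropy at most $C\eps^{-\zeta}$ for some $\zeta<2$. We may take $\zeta>\max(1,\kappa)$.

The definition of $Z$ shows that $z_0(\nu)\in\mathcal B$ and $z_{t'}(\nu)-z_t(\nu)\in C(t'-t)\mathcal B$. By Lemma~\ref{lem:paths}(a), applied to a multiple of $\mathcal B$, the paths $z(\nu)$ have entropy at most $C\eps^{-\zeta}$ in $\|\cdot\|_*$. Since $\rho$ is $1$-Lipschitz, the functions $\omega\mapsto\rho(q(\omega)-z(\nu))$ obey the same bound in the sup norm.

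\medskip\noindent\emph{The term $H_\lambda$.}
Let $\Xi_r=\int\mathbf 1_{\{t\ge r\}}\,g\,d\lambda(t,g)\in C^2(\R^d)$. Fubini's theorem gives
\[
 H_\lambda(\omega)=\Xi_0(x)+\int_0^T\mathcal L^\omega_r\,\Xi_r\,dr .
\]
The right side is linear in $\Xi$. It is bounded, uniformly in $\omega$, by $C(\|\Xi_0\|_{C^2}+\int_0^T\|\Xi_r\|_{C^2}\,dr)$. Let $w$ be the time marginal of $\lambda$. As $\G$ is convex and symmetric, $\Xi_0\in\G$ and $\Xi_{r'}-\Xi_r\in w([r,r'))\,\G$ for $r<r'$. Lemma~\ref{lem:paths}(b) with $\mathcal B=\G$ bounds the entropy of the functions $H_\lambda$ by $C\eps^{-\zeta}$.

Adding the three covers proves the lemma.
\end{proof}

\subsection{Completion of the upper bound}

We now prove Theorem~\ref{thm:rough}, and with it Theorem~\ref{thm:main}(a).

\medskip\noindent\emph{Bounding $U$ by $V^N$.}
Fix a control $\alpha$ for~\eqref{eq:N}, with states $X^i$ and empirical flow $m^N$. Along a sequence $n\to\infty$, choose adapted processes $\alpha^{i,n}$ that are constant on the grid intervals, take finitely many values, and converge to $\alpha^i$ in $dt\otimes\mathbb P$-measure \cite[Section~3.2]{Krylov}. On $[t_{k-1},t_k)$, let $q^n_t$ be the first point closest to $m^N_{t_{k-1}}$ in a fixed finite $(1/n)$-net of $(\PP(\R^d),\|\cdot\|_\G)$. At time $T$, keep the last value. By continuity of the paths, $\sup_t\|q^n_t-m^N_t\|_\G\to0$ almost surely and boundedly.

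Let $\mathbb A$ be the finite set of values of the pairs $(\alpha^{i,n},q^n)$. These actions, together with $\xi_i$ and the increments of $W^i$, form a controlled system $(\omega^1,\dots,\omega^N)$. Put $\hat\nu=\frac1N\sum_i\delta_{\omega^i}$.

By (A) and bounded convergence,
\[
 \E\int_0^T\bigl|(b,\sigma)(t,X^i_t,q^n_t,\alpha^{i,n}_t)-(b,\sigma)(t,X^i_t,m^N_t,\alpha^i_t)\bigr|^2dt\to0 .
\]
Doob's and Gronwall's inequalities then give $\E\sup_t|X_t(\omega^i)-X^i_t|^2\to0$. Consequently, with $N$ fixed,
\[
 \E\Bigl[\int c\,d\hat\nu+\Psi(\hat\nu_T)\Bigr]\to J^N(\alpha),\qquad \E\sup_t\|q^n_t-\hat\nu_t\|_\G\to0 .
\]
Lemma~\ref{lem:mart} gives $\E\sup_{t,g}|\int g\,d\hat\nu_t-z_t(g;\hat\nu)|\le CN^{-1/2}$. All the particles use the same $q^n$, so
\[
 \limsup_{n\to\infty}\E\Phi_0(\hat\nu)\le J^N(\alpha)+CN^{-1/2}.
\]

Now take expectations in~\eqref{eq:reduced}. By \eqref{eq:DP}, Lemma~\ref{lem:entF} and Proposition~\ref{prop:max}, the expected supremum is at most $C\psi_{\max(\zeta,\gamma)}(N)=C\psi_\gamma(N)$. This bound is uniform in $n$, $\mathbb A$ and $\theta$. Letting $\theta\to0$, then $n\to\infty$, and minimizing over $\alpha$, we get
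\begin{equation}\label{eq:hard}
 U\le V^N+C\psi_\gamma(N).
\end{equation}

\medskip\noindent\emph{Bounding $V^N$ by $U$.}
Fix a control $\alpha$ for~\eqref{eq:MF}, with flow $m$. Give particle $i$ the decentralized control $\alpha^i=\alpha(\xi_i,\vartheta_i,W^i)$, and let $X^i$ solve~\eqref{eq:N}. Let $Y^i$ solve the same equation with $m_t$ in place of $m^N_t$. The processes $Y^i$ are independent.

If $I$ is an independent uniform index, then $(\xi_I,\vartheta_I,W^I)$ has the law of $(\xi,\vartheta,W)$. By uniqueness, $(Y^I,\alpha^I)$ has the law of the pair $(X,\alpha)$ in~\eqref{eq:MF}. In particular, the average of the laws of the $Y^i_t$ is $m_t$.

Let $\bar m^N_t$ be the empirical measure of the $Y^i_t$, and let $\eta_t=\|\bar m^N_t-m_t\|_\G$. Proposition~\ref{prop:max} with $n=0$ gives
\[
 \E\eta_t^2\le C/N,\qquad \E\|\bar m^N_T-m_T\|_\HH\le C\psi_\gamma(N).
\]
Since $\|m^N_t-m_t\|_\G\le\eta_t+\sqrt d\,N^{-1}\sum_i|X^i_t-Y^i_t|$, Lemma~\ref{lem:stab} shows that
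\[
 \frac1N\sum_i\E\sup_t|X^i_t-Y^i_t|\le CN^{-1/2}.
\]
The Lipschitz bounds on the costs yield $J^N(\alpha^1,\dots,\alpha^N)\le J(\alpha)+C\psi_\gamma(N)$. Choose $\alpha$ with $J(\alpha)\le U+N^{-1/2}$. Together with~\eqref{eq:hard}, this proves~\eqref{eq:rough} and the assertion about decentralized controls.\qed

\begin{remark}\label{rem:common}
Propositions~\ref{prop:duality} and~\ref{prop:max} do not use the diffusion structure, or the fact that the later noises are Brownian. They do use that the noises of different particles are independent. With a common noise, the linearized costs would be adapted random functions, and Lemma~\ref{lem:entF} would no longer apply. We do not determine the rate in that case.
\end{remark}

\section{Proof of the lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
Take $d=2$, $d'=1$, $T=2$, $\mathsf A=[-1,1]$ and $\mu_i=\delta_0$. Let
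\[
 b=(0,a)^\top,\qquad\sigma=(1,0)^\top,\qquad\ell=0,\qquad G(x,m)=\sin x_2\int\sin y_1\,m(dy).
\]
Assumption (A) holds with $\G=\{r\sin y_1:|r|\le1\}$. In the mean field problem, $\int\sin y_1\,dm_T=\E\sin W_2=0$ for every control. Thus $U=0$.

For the particle system, put $S_t=\frac1N\sum_i\sin W^i_t$. Use $\alpha^i=0$ on $[0,1]$ and $\alpha^i=-\operatorname{sign}S_1$ on $(1,2]$. The conditional expectation of $S_2$ at time $1$ is $e^{-1/2}S_1$, so
\[
 V^N\le-\sin(1)\,e^{-1/2}\,\E|S_1| .
\]
We have $\E S_1^2=(1-e^{-2})/(2N)$ and $\E S_1^4\le3/N^2$. H\"older's inequality gives
\[
 \E|S_1|\ge(\E S_1^2)^{3/2}(\E S_1^4)^{-1/2}\ge cN^{-1/2},
\]
which proves the first claim.

For any control, the cost is $N^{-2}\sum_{i,j}\E[\sin(\int_0^2\alpha^i_t\,dt)\sin W^j_2]$. If the control is decentralized, the terms with $i\ne j$ vanish by independence. The cost is then at least $-1/N$, which proves the second claim.
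\end{proof}

\begin{remark}
The rate $N^{-1/d}$ following Theorem~\ref{thm:rough} is also optimal for $d\ge3$. Take $b,\sigma,\ell,G$ equal to zero, let every $\mu_i$ be the uniform law $m_0$ on $\T^d$, and let $\Psi(m)=\pm W_1(m,m_0)$. Then $V^N-U=\pm\E W_1(m^N_0,m_0)$. Balls of radius $cN^{-1/d}$ around $N$ points cover at most half of the torus, so $W_1(m^N_0,m_0)\ge cN^{-1/d}/2$.
\end{remark}

\appendix

\section{Auxiliary results}\label{app}

\subsection{Estimates for stochastic equations}

\begin{lemma}[Stability]\label{lem:stab}
For $1\le i\le N$, let $X^i$ and $Y^i$ solve~\eqref{eq:free} with the same initial value, control and Brownian motion. Let their measure arguments be progressively measurable processes $q$ and $q'$, respectively. Suppose that
\[
 \|q_t-q'_t\|_\G\le\eta_t+\sqrt d\,\delta_t,
\]
where $\delta_t$ is either $\frac1N\sum_i|X^i_t-Y^i_t|$ or its expectation. Then
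\[
 \frac1N\sum_i\E\sup_{t\le T}|X^i_t-Y^i_t|\le C\,\E\Bigl(\int_0^T\eta_t^2\,dt\Bigr)^{1/2},
\]
where $C$ depends only on $d,d',T,L$.
\end{lemma}

\begin{proof}
Let $\Delta(t)=\frac1N\sum_i\E\sup_{r\le t}|X^i_r-Y^i_r|$. It is finite because the coefficients are bounded. Let $e$ be the expectation on the right side of the claim. In both cases, $\E\sup_{r\le t}\delta_r\le\Delta(t)$. For $s<t\le s+\tau$ with $\tau\le1$, the Burkholder--Davis--Gundy inequality in $L^1$ and (A) give
\[
 \Delta(t)\le\Delta(s)+C\sqrt\tau\,\Delta(t)+Ce .
\]
Choose $\tau$ with $C\sqrt\tau\le1/2$ and iterate, starting from $\Delta(0)=0$.
\end{proof}

\begin{lemma}[The martingale part]\label{lem:mart}
Let $(\omega^i)$ be the histories obtained from $\xi_i$, $W^i$ and adapted actions, and let $\hat\nu$ be their empirical law. Then
\[
 \E\sup_{t\le T,\ g\in\G}\Bigl|\int g\,d\hat\nu_t-z_t(g;\hat\nu)\Bigr|\le CN^{-1/2}.
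\]
\end{lemma}

\begin{proof}
Call the difference $\mathcal M_t(g)$. It is linear in $g$ and continuous for $\|\cdot\|_{C^2}$. By It\^o's formula and the independence of the $W^i$, it is a continuous martingale with quadratic variation at most $C\|g\|_{C^2}^2/N$. The exponential martingale inequality gives
\[
 \mathbb P\Bigl(\sup_t|\mathcal M_t(g)|>x\Bigr)\le2\exp\bigl(-Nx^2/(C\|g\|_{C^2}^2)\bigr).
\]
Write each $g\in\G$ as a telescoping sum along $2^{-k}$-nets of $\G$, starting from $0$. At level $k$ there are at most $\exp(C2^{k\kappa})$ differences, each of norm at most $3\cdot2^{-k}$. Bounding the expected maximum at each level gives $CN^{-1/2}\sum_k2^{-k}2^{k\kappa/2}$, and the series converges because $\kappa<2$.
\end{proof}

\subsection{Convex hulls in the sup norm}

The next lemma is a sup-norm relative of the bounds in \cite{CKP} and of the argument in \cite[Section~3.5]{LOW}. We prove it by Maurey's sampling method with stratification, as in \cite{Makovoz}.

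\begin{lemma}\label{lem:hull}
Let $H:S\times S'\to[-1,1]$, and let $A,D\ge1$ and $0<\kappa<2$. Suppose that, in the sup norm and for $0<\eps\le1$,
\begin{itemize}[nosep]
\item the rows $H(s,\cdot)$ can be covered by $(A/\eps)^D$ balls of radius $\eps$;
\item the columns $H(\cdot,s')$ can be covered by $\exp(A\eps^{-\kappa})$ balls of radius $\eps$.
\end{itemize}
Then the closed symmetric convex hull of the rows has sup-norm $\eps$-entropy at most $C\eps^{-\zeta}$. Here $\zeta<2$ depends only on $\kappa,D$, and $C$ only on $A,\kappa,D$.
\end{lemma}

\begin{proof}
After adding the negatives of the rows and doubling $A$, it suffices to cover the averages $\int H(s,\cdot)\,d\mu(s)$ over finitely supported probability measures $\mu$. Fix an integer $p\ge A^D$, and put $\eta=Ap^{-1/D}\le1$. Partition $S$ into at most $p$ cells on which the rows have diameter at most $2\eta$.

Split the restriction of $\mu$ to each cell $E$ into $\lceil p\mu(E)\rceil$ equal pieces. This gives $\mu=\sum_jm_j\pi_j$ with at most $2p$ terms, where $m_j\le1/p$ and each $\pi_j$ is a probability measure on one cell. Fix a point $\bar s_j$ in that cell, and draw $s_j\sim\pi_j$ independently. By symmetrization,
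\[
 \E\Bigl\|\sum_jm_jH(s_j,\cdot)-\int H(s,\cdot)\,d\mu\Bigr\|_\infty
 \le2\,\E\sup_{s'}\Bigl|\sum_j\epsilon_jm_j\bigl(H(s_j,s')-H(\bar s_j,s')\bigr)\Bigr|,
\]
where the $\epsilon_j$ are independent random signs.

The coefficient vectors of this Rademacher process have Euclidean norm at most $3\eta p^{-1/2}$. The Euclidean distance between two of them is at most $3p^{-1/2}$ times the sup distance between the corresponding columns. Dudley's inequality \cite[Corollary~2.2.8]{VW} therefore bounds the right side by
\[
 Cp^{-1/2}\int_0^{\eta}\eps^{-\kappa/2}\,d\eps\le Cp^{-a},\qquad a=\frac12+\frac{1-\kappa/2}D\in\Bigl(\frac12,\frac32\Bigr).
\]

Fix a realization that satisfies this bound. Round each row $H(s_j,\cdot)$ to a $p^{-2}$-net of the rows, and each $m_j$ down to a multiple of $p^{-3}$. This adds an error of at most $3p^{-2}$ and leaves at most $\exp(Cp\log(p+1))$ possible functions. The entropy at radius $Cp^{-a}$ is thus at most $Cp\log(p+1)$, and any $\zeta\in(1/a,2)$ works.
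\end{proof}

\subsection{Examples of regular classes}\label{app:examples}

In each example, we multiply the class by a constant so that it lies in the unit ball of $C^2$. This only changes $L$.

\medskip\noindent\emph{(i) Sobolev norms.}
Let $\G$ be the unit ball of $H^s(\T^d)$, viewed as a class of periodic functions. For $s>d/2+2$, it is bounded in $C^{2,\beta}$ for some $\beta>0$. This gives the second condition in~\eqref{eq:regular}. The unit ball of $H^r(\T^d)$ has sup-norm entropy $O(\eps^{-d/r})$ when $r>d/2$ \cite[Section~3.3]{ET}. Applying this with $r=s-2$ to each derivative of order at most two gives the first condition, with $\kappa=d/(s-2)<2$.

\medskip\noindent\emph{(ii) Pairwise kernels.}
Let $\G$ be the symmetric convex hull of the functions $k_l(x,\cdot)$, where $x\in\T^d$ and $l$ indexes the components of $k$. Apply Lemma~\ref{lem:hull} to $\partial_y^jk_l(x,y)$, with rows indexed by $(x,l)$ and columns by $(y,j)$. By H\"older continuity, both families have polynomial covering numbers. The lemma gives the first condition in~\eqref{eq:regular}, and H\"older continuity in $y$ gives the second. Finally, $\int k(x,y)\,m(dy)$ is Lipschitz in $(x,m)$ for $|x-x'|+\|m-m'\|_\G$.

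\medskip\noindent\emph{(iii) Moments.}
Let $\G$ be the symmetric convex hull of the $\varphi_l$. Both $\G$ and the set $\{(\partial^j\varphi_l(x))_{j,l}:x\in\R^d\}$ are bounded subsets of finite-dimensional spaces, so~\eqref{eq:regular} holds.

\end{document}
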